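\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\hd}{\dim_{\mathrm{H}}}
\newcommand{\fs}{\dim^\theta_{\mathrm{F}}}
\newcommand{\fsc}{\dim^{1-\theta}_{\mathrm{F}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\spt}{\operatorname{spt}}

\title[The Fourier spectrum and distance sets]{The Fourier spectrum and distance sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Fraser's theorem estimating the size of distance sets in terms of the \emph{Fourier spectrum}. The original proof of the dimension estimate rests on Mattila's theory of spherical averages. We replace this with one application of the Cauchy--Schwarz inequality on a union of spherical shells, which yields both the measure and the dimension statements. The argument works for every norm on $\rd$, and the resulting estimate is sharp for the maximum norm.
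\end{abstract}

\maketitle

\tableofcontents

\section{Distance sets and the Fourier spectrum}

A large subset of Euclidean space ought to determine many distances. Falconer \cite{falconer} made this precise using Hausdorff dimension, and Mattila \cite{mattila87} showed that more can be proved when the set carries a measure with pointwise Fourier decay. The Fourier spectrum, introduced by Fraser \cite{fraser}, measures decay on a scale of $L^p$ spaces joining these two settings. The main distance set theorem of \cite{fraser} bounds the size of the distance set from below using the values of the spectrum at a pair of parameters $\theta$ and $1-\theta$.

Our aim is to show that this theorem is elementary. We recall it in its two forms, for sets and for measures (Theorems \ref{sets} and \ref{measures}), and derive both from one estimate for the mass of a union of shells (Lemma \ref{shell}). The proof occupies Section \ref{proofsection}. Its tools are Plancherel's theorem, H\"older's inequality and the definition of Hausdorff dimension. Afterwards we extend the result to arbitrary norms and to the critical Hausdorff measure (Theorem \ref{norms}) and give a sharpness example (Proposition \ref{sharp}).

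\subsection{Background: Fourier transforms, energies, and dimension}

All measures denoted $\mu,\nu,\eta$ are non-zero finite Borel measures on $\rd$, and $\spt\mu$ is the support of $\mu$. The symbols $\Leb^d$, $\mathcal{H}^\gamma$ and $\hd$ stand for Lebesgue measure, Hausdorff measure and Hausdorff dimension. The notation $A\lesssim B$ means that $A \leq CB$ with $C$ depending only on data which have been fixed.

Let $\widehat\mu(z)=\int e^{-2\pi i z\cdot x}\,d\mu(x)$. For $s\geq0$ and $\theta\in(0,1]$, the energies of \cite{fraser} are
\[
\J_{s,\theta}(\mu)=\left(\int_{\rd}|\widehat\mu(z)|^{2/\theta}|z|^{s/\theta-d}\,dz\right)^{\theta},
\qquad
\J_{s,0}(\mu)=\sup_{z\in\rd}|\widehat\mu(z)|^2|z|^s .
\]
For $\theta\in[0,1]$, the \emph{Fourier spectra} of $\mu$ and of a non-empty set $X\subseteq\rd$ are
\begin{align*}
\fs\mu&=\sup\{s\geq0:\J_{s,\theta}(\mu)<\infty\},\\
\fs X&=\sup\big\{\min\{\fs\mu,d\}:\spt\mu\subseteq X\big\},
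\end{align*}
where $\sup\emptyset=0$. Finally, the \emph{distance sets} of $X,Y\subseteq\rd$ are
\[
D(X,Y)=\{|x-y|:x\in X,\ y\in Y\},\qquad D(X)=D(X,X).
\]

\subsection{The distance set theorems}

The statement for sets is \cite[Theorem 7.1]{fraser}.

\begin{thm}[Fraser]\label{sets}
Let $X\subseteq\rd$ be non-empty and put
\[
S=\sup_{\theta\in[0,1]}\left(\fs X+\fsc X\right).
\]
Then $\Leb^1(D(X))>0$ if $S>d$, and $\hd D(X)\geq 1-d+S$ if $S\leq d$.
\end{thm}

The statement for measures, which allows two different supports and includes the critical case, is \cite[Theorem 7.3]{fraser}.

\begin{thm}[Fraser]\label{measures}
Let $\theta\in[0,1]$ and $s,t\geq0$, and suppose that $\J_{s,\theta}(\mu)$ and $\J_{t,1-\theta}(\nu)$ are finite. Write $D=D(\spt\mu,\spt\nu)$.
\begin{enumerate}
\item[(i)] If $s+t\geq d$, then $\Leb^1(D)>0$.
\item[(ii)] If $s+t<d$, then $\hd D\geq 1-d+s+t$.
\end{enumerate}
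\end{thm}

In \cite{fraser} the two parts are proved by different methods. For (i), H\"older's inequality shows that the distribution of $x-y$ under $\mu\times\nu$ has an $L^2$ density, and polar coordinates finish the proof. A special case of this argument also appears in \cite[Exercise 69]{bright}. For (ii), the lack of a polar decomposition of Hausdorff measure leads Fraser to mixed spherical averages and a weighted distance measure. The key step is then imported from the proof of \cite[Theorem 4.17]{mattila87}. The monotonicity and continuity of the spectrum in $\theta$ are also invoked on the way to Theorem \ref{sets}. We know of no other proof of (ii).

We keep Fraser's use of H\"older's inequality, which is a case of \cite[Theorem 6.1]{fraser}, and prove it again in one line. We then smooth the distribution of $x-y$ at scale $r$ \emph{before} passing to polar coordinates. Only Lebesgue measure has to be decomposed, and so the simple argument for (i) gives (ii) as well. Converting $L^p$ bounds for a smoothed measure into a dimension estimate is a standard device, see for example \cite[Section 3]{oberlin}. It is also known that the map $w\mapsto|w|$ lowers dimension by at most $d-1$, and this holds for every norm \cite{abw}. Our contribution is to notice that these familiar ideas suffice for the whole theorem.

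Two later developments should be mentioned, although we use neither. Fraser and Pham \cite{fraserpham} obtain pinned estimates which improve on Theorem \ref{measures} in high dimensions. These do not replace it: in the plane, with both spectra equal to $1$ at $\theta=1/2$, their main bound is $1/2$ while Theorem \ref{measures} gives $1$. The preprint \cite{openai} announces that $\Leb^1(D(X))>0$ for all compact $X \subseteq \rd$ with $d\geq2$ and $\hd X>d/2$. This far deeper statement implies the first half of Theorem \ref{sets} for $d \geq 2$, but does not address the dimension estimates or mixed distance sets.

\section{A proof using spherical shells}\label{proofsection}

Low frequencies play no role, and so we discard them. Let $m$ be the measure $|z|^{-d}\,dz$ on $\{|z|\geq1\}$. For $s\in\mathbb{R}$ and $\theta\in[0,1]$ put
\[
\J^*_{s,\theta}(\mu)=\big\|\,|\widehat\mu(z)|^2|z|^s\,\big\|_{L^{1/\theta}(m)},
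\]
where $1/0=\infty$. Since $\J^*_{s,\theta}\leq\J_{s,\theta}$ for $s \geq 0$, the following result contains Theorem \ref{measures}. Allowing negative exponents will let us deduce Theorem \ref{sets} even when the spectrum vanishes.

\begin{thm}\label{general}
Let $\theta\in[0,1]$ and $s,t\in\mathbb{R}$. If $\J^*_{s,\theta}(\mu)$ and $\J^*_{t,1-\theta}(\nu)$ are finite, then \textup{(i)} and \textup{(ii)} of Theorem \ref{measures} hold.
\end{thm}

For $E\subseteq\mathbb{R}$, write $E(r)$ for the open $r$-neighbourhood of $E$ and
\[
\Sigma(E)=\{w\in\rd:|w|\in E\}
\]
for the union of the spheres with radii in $E$.

\begin{lma}\label{shell}
Fix $R>0$, $a\in[0,1)$ and a measure $\eta$ with $\int_{\rd}|\widehat\eta(z)|^2|z|^{-a}\,dz<\infty$. Then, for all Borel sets $E\subseteq[0,R]$ and all $r\in(0,1]$,
\[
\eta(\Sigma(E))^2\lesssim r^{-a}\,\Leb^1(E(r)).
\]
\end{lma}

\begin{proof}
Fix a smooth probability density $\phi$ supported in the open unit ball, and let $\phi_r(w)=r^{-d}\phi(w/r)$ and $\eta_r=\eta*\phi_r$. Since $|\widehat\phi(z)|^2\lesssim\min\{1,|z|^{-1}\}\leq|z|^{-a}$, Plancherel's theorem gives
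\begin{equation}\label{plancherel}
\|\eta_r\|_2^2=\int_{\rd}|\widehat\eta(z)|^2|\widehat\phi(rz)|^2\,dz\lesssim r^{-a}.
\end{equation}
If $v\in\Sigma(E)$, then $\phi_r(\,\cdot-v)$ is a probability density supported in $\Sigma(E(r))$, by the triangle inequality. Integrating over such $v$ with respect to $\eta$,
\begin{align}
\eta(\Sigma(E))^2&\leq\left(\int_{\Sigma(E(r))}\eta_r(w)\,dw\right)^2 \nonumber\\
&\leq\Leb^d\big(\Sigma(E(r))\big)\,\|\eta_r\|_2^2 &&\text{(Cauchy--Schwarz)}\nonumber\\
&\lesssim (R+1)^{d-1}\Leb^1(E(r))\,\|\eta_r\|_2^2 &&\text{(polar coordinates).}\label{cs}
\end{align}
Combining this with \eqref{plancherel} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Put $a=\max\{d-s-t,0\}$. We may assume $a<1$, since otherwise the claimed dimension bound is at most $0$. Let $\eta$ be the image of $\mu\times\nu$ under $(x,y)\mapsto x-y$, so that $|\widehat\eta|=|\widehat\mu||\widehat\nu|$. By H\"older's inequality with exponents $1/\theta$ and $1/(1-\theta)$,
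\begin{align*}
\int_{|z|\geq1}|\widehat\eta(z)|^2|z|^{-a}\,dz
&\leq\int\big(|\widehat\mu(z)|^2|z|^s\big)\big(|\widehat\nu(z)|^2|z|^t\big)\,dm(z)\\
&\leq\J^*_{s,\theta}(\mu)\,\J^*_{t,1-\theta}(\nu)<\infty.
\end{align*}
The integral over $|z|<1$ is also finite, because $\widehat\eta$ is bounded and $a<d$. Hence Lemma \ref{shell} applies to $\eta$.

Choose compact sets $X_0\subseteq\spt\mu$ and $Y_0\subseteq\spt\nu$ of positive measure. Then $F=D(X_0,Y_0)$ is a compact subset of $D$, contained in some $[0,R]$, and
\[
\eta(\Sigma(F))\geq\mu(X_0)\,\nu(Y_0)>0.
\]

If $a=0$, the lemma gives $\eta(\Sigma(F))^2\lesssim\Leb^1(F(r))$. Since $F$ is compact, $\Leb^1(F(r)) \to \Leb^1(F)$ as $r\to0$. Thus $\Leb^1(F)>0$, which proves (i).

If $a>0$, suppose for a contradiction that $\hd F<\gamma<1-a$. For any $n \geq 1$ we may cover $F$ by open intervals $I_j$ of length at most $2^{-n}$ with $\sum_j|I_j|^\gamma\leq1$. Let $N_k$ be the number of these intervals with length in $(2^{-k-1},2^{-k}]$, and let $F_k$ be the part of $F$ which they cover. Then $N_k\leq2^{(k+1)\gamma}$ and $\Leb^1(F_k(2^{-k}))\leq3N_k2^{-k}$. Applying the lemma to each $F_k$ with $r=2^{-k}$,
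\[
\eta(\Sigma(F))\leq\sum_{k\geq n}\eta(\Sigma(F_k))\lesssim\sum_{k\geq n}\big(2^{ka}N_k2^{-k}\big)^{1/2}\lesssim\sum_{k\geq n}2^{-k(1-a-\gamma)/2},
\]
with constants independent of $n$. The right hand side tends to $0$ as $n\to\infty$, a contradiction. Therefore $\hd D\geq\hd F \geq 1-a$, which proves (ii). \qed

\subsection{Proof of Theorem \ref{sets}}

The quantity $\J^*_{s,\theta}(\mu)$ is non-decreasing in $s$, and it is finite for $s<0$ because $\widehat\mu$ is bounded. It is therefore finite for every real $s<\fs\mu$. Given $u<S$, choose $\theta \in [0,1]$ and real numbers $s<\fs X$ and $t<\fsc X$ with $s+t=u$. By the definition of the spectrum of $X$, there are measures $\mu,\nu$ with supports in $X$ to which Theorem \ref{general} applies. If $S>d$, take $u=d$. Otherwise, let $u$ increase to $S$. \qed

\medskip

This completes the proof of both theorems. A reader willing to quote the potential theoretic method \cite[Chapters 2--3]{mattila15} can shorten (ii) further. For $0<a<1$, the finite integral $\int|\widehat\eta(z)|^2|z|^{-a}\,dz$ is a constant multiple of the Riesz $(s+t)$-energy of $\eta$, so the difference set $A=\spt\mu-\spt\nu$ has dimension at least $s+t$. But $A$ lies in the image of $D\times S^{d-1}$ under the locally Lipschitz map $(\rho,v)\mapsto\rho v$, and so $s+t\leq\hd A\leq\hd D+d-1$.

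\section{Other norms, the critical exponent, and sharpness}

The proof above never uses the curvature of the sphere. It also has a little room to spare in \eqref{plancherel}. These two observations give the following strengthening.

\begin{thm}\label{norms}
Theorems \ref{sets}, \ref{measures} and \ref{general} remain true when distances are measured in an arbitrary norm $\|\cdot\|$ on $\rd$. Moreover, if $\gamma=1-d+s+t\in(0,1)$ in Theorem \ref{measures} or \ref{general}, then $\mathcal{H}^\gamma(D)=\infty$.
\end{thm}

\begin{proof}
Define $\Sigma(E)$ using $\|\cdot\|$ and take $\phi$ supported in the open unit ball of this norm, keeping the Euclidean norm for frequencies. Since $\Leb^d\{w:\|w\|\leq\rho\}=c\rho^d$ for a constant $c$, the image of $\Leb^d$ under $\|\cdot\|$ has density $cd\rho^{d-1}$. Thus \eqref{cs} still holds, and the rest of Section \ref{proofsection} is unchanged.

For the second claim we have $a=1-\gamma\in(0,1)$. Put $e_k=2^{-ka}\|\eta_{2^{-k}}\|_2^2$. By Plancherel's theorem,
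\[
\sum_{k\geq0}e_k\lesssim\int_{\rd}|\widehat\eta(z)|^2|z|^{-a}\sum_{k\geq0}\min\big\{(2^{-k}|z|)^a,(2^{-k}|z|)^{a-1}\big\}\,dz<\infty,
\]
since the inner sum is bounded uniformly in $z \neq 0$. Suppose that $\mathcal{H}^\gamma(F)<\infty$. Then the covers in the proof of Theorem \ref{general} can be chosen with $\sum_kN_k2^{-k\gamma}\lesssim1$, uniformly in $n$. By \eqref{cs} and the Cauchy--Schwarz inequality,
\[
\eta(\Sigma(F))\lesssim\sum_{k\geq n}\big(N_k2^{-k\gamma}e_k\big)^{1/2}\lesssim\Big(\sum_{k\geq n}e_k\Big)^{1/2}\to0
\]
as $n\to\infty$, contradicting $\eta(\Sigma(F))>0$.
\end{proof}

No better dimension estimate for pairs of measures holds for all norms, whichever $\theta$ is used. The example is a product, in the spirit of those in \cite[Section 3]{fraserpham}.

\begin{prop}\label{sharp}
Let $d\geq2$ and $\gamma\in(0,1)$. There are compactly supported measures $\mu,\nu$ on $\rd$ such that
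\[
\fs\mu+\fsc\nu\geq d-1+\gamma
\]
for all $\theta\in[0,1]$, while $\hd D(\spt\mu,\spt\nu)\leq\gamma$ when distances are measured in the maximum norm.
\end{prop}

\begin{proof}
There is a probability measure $\lambda$ on $[0,1]$ whose support $E$ has upper box dimension at most $\gamma/2$ and which satisfies $|\widehat\lambda(\xi)|^2\lesssim_\beta(1+|\xi|)^{-\beta}$ for all $\beta<\gamma/2$. Indeed, take an affine copy of the Brownian image of the natural measure on a self-similar Cantor set of dimension $\gamma/4$. Almost surely, the decay holds by \cite[Chapter 17, Theorem 1]{kahane} and the box dimension bound holds by H\"older continuity of Brownian paths.

Let $\mu$ be the product of $\lambda$ with a smooth probability density supported in $[0,1]^{d-1}$, and let $\nu$ be the translate of $\mu$ by $(2,0,\dots,0)$. For $x\in\spt\mu$ and $y\in\spt\nu$, the maximum norm of $y-x$ is $y_1-x_1$. The distance set is therefore $2+E-E$, which has dimension at most $\gamma$.

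Write $z=(z_1,z')\in\mathbb{R}\times\mathbb{R}^{d-1}$ and let $0<\beta<\gamma/2$. Since $1+|z|\leq(1+|z_1|)(1+|z'|)$,
\[
|\widehat\mu(z)|^2\lesssim(1+|z|)^{-\beta}(1+|z'|)^{-d}.
\]
In particular $\J_{\beta,0}(\mu)<\infty$. If $\theta>0$ and $0<s<\beta+\theta(d-1)$, then $p=(s-\beta)/\theta-d<-1$ and
\[
\J_{s,\theta}(\mu)^{1/\theta}\lesssim1+\int_{\rd}(1+|z_1|)^{p}(1+|z'|)^{-d}\,dz<\infty.
\]
Hence $\fs\nu=\fs\mu\geq\gamma/2+\theta(d-1)$ for all $\theta\in[0,1]$. Adding the bounds at $\theta$ and $1-\theta$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abw}
I. Altaf, R. Bushling and B. Wilson.
Distance sets bounds for polyhedral norms via effective dimension,
arXiv:2305.06937.

\bibitem{bright}
P. Bright.
Patterns, distances, and structure in sparse sets (notes on lectures by M. Pramanik),
arXiv:2611.17198.

\bibitem{falconer}
K. J. Falconer.
On the Hausdorff dimensions of distance sets,
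\emph{Mathematika}, {\bf 32}, (1985), 206--212.

\bibitem{fraser}
J. M. Fraser.
The Fourier spectrum and sumset type problems,
arXiv:2210.07019.

\bibitem{fraserpham}
J. M. Fraser and T. Pham.
On Fourier decay and the distance set problem,
arXiv:2604.19486.

\bibitem{kahane}
J.-P. Kahane.
\emph{Some Random Series of Functions},
2nd edition, Cambridge University Press, (1985).

\bibitem{mattila87}
P. Mattila.
Spherical averages of Fourier transforms of measures with finite energy; dimension of intersections and distance sets,
\emph{Mathematika}, {\bf 34}, (1987), 207--228.

\bibitem{mattila15}
P. Mattila.
\emph{Fourier Analysis and Hausdorff Dimension},
Cambridge University Press, (2015).

\bibitem{oberlin}
D. M. Oberlin.
Lower bounds for dimensions of sums of sets,
arXiv:0808.1873.

\bibitem{openai}
OpenAI.
The Falconer distance conjecture in all dimensions,
preprint, (23 September 2026), \url{https://github.com/openai/math}.

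\end{thebibliography}

\end{document}
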